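\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Nn}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric mirrors of Picard number one]{On toric complete intersections and Clifford mirrors of Picard number one}
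\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Calabi-Yau or Fano manifold of Picard number one which is a complete intersection in a toric variety, in any codimension and by any equations, is a free quotient of a weighted complete intersection. We prove the analogue for general Clifford mirrors. For Calabi-Yau threefolds, only the thirteen hypergeometric families occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: introduction}

Most of the Calabi-Yau varieties on which mirror symmetry has been tested come from toric geometry. Batyrev and Borisov obtain them as complete intersections in toric varieties \cite{BB96}, and physicists obtain them as phases of gauged linear sigma models with abelian gauge group. One model may have several geometric phases. These are then double mirrors of one another.

\medskip

Toric double mirrors are well understood once they are given. Those of Batyrev-Borisov type have the same stringy Hodge numbers \cite{BB96}, are derived equivalent (\cite{FK} Theorem 6.3), and are birational (\cite{Li13} Theorem 4.10, \cite{Cla} Theorem 5.7). Borisov and Li \cite{BL16} extended the construction to noncommutative varieties $(\Ss,\Bb_0)$, called general Clifford mirrors, which include the examples of \cite{Kuz08, CDHPS}. Li proved their derived equivalence under a flatness assumption (\cite{Li16} Theorem 3.12).

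\medskip

Much less is known about which varieties these constructions produce. Li asks for a classification in low dimensions (\cite{Li16} Remark 4.1), and Borisov and Li observe that the double mirrors of Hosono and Takagi do not seem to be toric (\cite{BL16} Remark 1.1). The difficulty is that fixing the dimension of a complete intersection bounds neither the dimension nor the Picard number of the ambient toric variety. The Batyrev-Borisov varieties of a given dimension are birationally bounded \cite{BL15}, but this gives no list, and computer searches such as \cite{KKRS} cover only finitely many ambient spaces.

\medskip

The first case to decide is Picard number one, where the best known non-birational double mirrors occur \cite{Rod, BC, HT, OR, BCP}. Thirteen families of Calabi-Yau threefolds are smooth weighted complete intersections. They account for thirteen of the fourteen hypergeometric variations of Hodge structure of Doran and Morgan \cite{DM}. If all the equations are ample, the Lefschetz theorem forces the ambient space to have Picard number one as well. For nef or arbitrary equations this argument is not available.

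\medskip

This paper settles the case of Picard number one, with no assumption on the codimension, the positivity or the genericity of the equations. \emph{Every Calabi-Yau or Fano manifold of Picard number one which is a toric complete intersection is the quotient of a weighted complete intersection by a free action of a finite abelian group. For Calabi-Yau threefolds, the cover lies in one of the thirteen deformation families} (Theorem \ref{thm: main}). We also show that every geometric phase of an abelian model, in the sense of Definition \ref{def: phase}, is of Clifford type (Proposition \ref{prop: normal form}). Those of Picard number one with nonempty discriminant are given by symmetric matrices of forms on Fano weighted complete intersections (Theorem \ref{thm: Clifford}). It follows that none of the threefolds in \cite{Rod, BC, HT, OR, BCP} is a geometric phase of any abelian model. The classification in higher Picard number remains open. There we obtain only a conditional result on Cox rings (Theorem \ref{thm: Cox}) and a restriction on fibrations (Corollary \ref{cor: fibration}).

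\medskip

The proof does not use the combinatorics of the fan. We pass to a slice in Cox coordinates on which all nonconstant homogeneous functions have positive degree, and recover equations for the slice from its formal neighborhood. Lifting a splitting of the normal bundle to the formal neighborhood is an idea that goes back to Faltings' criterion for complete intersections in projective space \cite{Fal}. The algebraization of formal functions is classical, see \cite{HM}.

\medskip

The paper is arranged as follows. Section \ref{sec: construction} defines toric complete intersections and geometric phases, and relates them to general Clifford mirrors. Section \ref{sec: classification} proves the theorem on Cox rings and deduces the classification. Section \ref{sec: examples} applies it to double mirrors, Fano threefolds and fibrations. We work over $\Cc$.

\section{Toric complete intersections and geometric phases}\label{sec: construction}

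We use a notion of complete intersection that is slightly wider than the usual one.

\begin{definition}\label{def: tci}
Let a diagonalizable group $G$ act diagonally on $\Af^N$. Let $Y\subset\Af^N$ be an invariant, locally closed, normal subscheme, which is regularly embedded and whose conormal bundle is an iterated extension of copies of $\Oo_Y$. Assume that $G$ acts on $Y$ with finite stabilizers, and that $\Xx=[Y/G]$ is connected, proper and of positive dimension, with projective coarse space. Then $\Xx$ is called a \emph{toric complete intersection}.

We write $\Lambda(\Xx)\subset\Pic(\Xx)$ for the group of line bundles given by characters of $G$. We say that $\Xx$ has \emph{no orbifold points} if all points of $Y$ have the same stabilizer.
\end{definition}

A connected quasi-smooth complete intersection in a projective simplicial toric variety is an example, with $Y$ its preimage in the Cox open set. So are the smooth generalized complete intersections of \cite{AAGGL}, where each equation is defined only on the zero locus of the earlier ones. A smooth $\Xx$ will be called \emph{Fano} if $\omega_\Xx^{-1}$ is ample, and \emph{Calabi-Yau} if $\omega_\Xx$ is numerically trivial and $\pi_1(\Xx)$ is finite.

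\medskip

An \emph{abelian model} consists of a diagonalizable group $\Gamma$ acting diagonally, with finite kernel, on a vector space $V$, a surjective character $\chi:\Gamma\to\Cc^*$, and a polynomial $W$ of weight $\chi$. We require that the product of all coordinates has weight $\chi^k$ for an integer $k$. Put
\[
T=\ker\chi,\qquad n=\dim V-\dim T-2k.
\]
A \emph{phase} is the semistable locus $U\subset V$ of a character of $T$, when $T$ acts on it with finite stabilizers. An \emph{R-charge} is a rational cocharacter of $\Gamma$ which pairs to $1$ with $\chi$. It gives each coordinate a rational charge. The charges add up to $k$, and every monomial of $W$ has charge $1$. We write $V=\bigoplus_q V_q$ for the decomposition by charge.

\begin{definition}\label{def: phase}
Let $Y$ be the critical locus of $W$ on a phase $U$. The phase is \emph{geometric} if $[Y/T]$ is nonempty, proper and of dimension at least $n$, and $Y\subset V_0$ as a set for some R-charge with nonnegative charges.
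\end{definition}

The next result explains why the coefficients $1$ and $1/2$ in \cite{BL16} are the only ones needed. The inequality in its proof is a standard property of quasi-homogeneous singularities, cf. \cite{Sai}.

\begin{proposition}\label{prop: normal form}
In a geometric phase, after an equivariant change of coordinates on an invariant open neighborhood of $Y$, we have
\begin{equation}\label{eq: normal form}
W=\sum_{j=1}^m t_jf_j(z)+Q_z(s,s)+\sum_i\xi_i\eta_i .
\end{equation}
Here $z,s,t$ are the coordinates of charge $0,1/2,1$. The equations $f_j=0$ cut out $Y$ transversally in $U\cap V_0$, and $\dim[Y/T]=n$. The quadratic form $Q_z$ has an even number $2r$ of variables, has polynomial coefficients, and is nondegenerate for general $z\in Y$.
\end{proposition}

\begin{proof}
Put $U_0=U\cap V_0$. As $U$ is open and $\Gamma$-invariant, it contains $U_0\times V_{>0}$. A coordinate of charge greater than $1$ cannot occur in $W$ and would give critical points outside $V_0$, so there is none. Hence
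\[
W=\sum_j t_jf_j(z)+W'(z,y),
\]
where $y$ denotes the coordinates of charge in $(0,1)$, and $W'$ has order at least two in $y$. Thus $Y=\{f_1=\cdots=f_m=0\}\subset U_0$. For $z\in Y$, the point $(z,0,t)$ is critical if $\sum t_j\,df_j=0$ at $z$. So the $df_j$ are independent along $Y$. Summing $1-2q$ over the charges of all coordinates, we get
\begin{equation}\label{eq: dimension}
n=\dim[Y/T]+\sum_{0<q<1}(1-2q)\dim V_q .
\end{equation}

Consider the locus $\{\partial_yW'=0\}$ over $Y$, and a reduced component of it which dominates a component of $Y$. By Euler's identity $W'$ vanishes on it. At a general point $(z,y)$ it is submersive over $Y$, so $\partial_zW'$ kills $T_zY$. Then $(z,y,t)$ is critical for a suitable $t$, whence $y=0$. For general $z\in Y$, therefore, $W'(z,\cdot)$ has an isolated critical point. Its gradient map is dominant, so its Hessian determinant is a nonzero polynomial in $y$. The charge of this polynomial is the sum in \eqref{eq: dimension}, which is consequently nonnegative. Since $\dim[Y/T]\geq n$, the sum is zero and the Hessian determinant is constant in $y$. So the quadratic part of $W'(z,\cdot)$ is nondegenerate. In particular $\dim V_q=\dim V_{1-q}$ for $0<q<1$, and $\dim V_{1/2}$ is even because $k$ is an integer.

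For $1/2<q<1$, let $M_q(z):V_q\to V_{1-q}^\vee$ be the corresponding block of the quadratic part. No monomial of $W$ has two factors of charge greater than $1/2$. Hence, if $z\in Y$ and $y\in\ker M_q(z)$, the point $(z,y,0)$ is critical. So every $M_q$ is invertible along $Y$, and we shrink $U_0$ to make them invertible everywhere.

Write $W'=\sum_i y_i\eta_i+W''$, where $y_i$ runs over the coordinates of charge in $(1/2,1)$ and $W''$ does not involve them. The $\eta_i$ of charge $1-q$ are invertible linear combinations of the coordinates of charge $1-q$, plus polynomials in coordinates of smaller charge. They can therefore replace the coordinates of charge in $(0,1/2)$. Now $W''=Q_z(s,s)+\sum\eta_ih_i$ with $h_i$ semi-invariant, and we put $\xi_i=y_i+h_i$.
\end{proof}

The last sum in \eqref{eq: normal form} is removed by Kn\"orrer periodicity, and what remains has the form of the potential in \cite{Li16} Section 2. Let $H\subset\Gamma$ be the one-dimensional subtorus defined by the R-charge, and put $\overline G=\Gamma/H$.

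\begin{definition}\label{def: Clifford}
The \emph{Clifford mirror} of a geometric phase is the pair $(\Ss,\Bb_0)$, where $\Ss=[Y/\overline G]$ and $\Bb_0$ is the even Clifford algebra of $Q$. Its \emph{discriminant} is the zero locus of $\det Q$. Its \emph{center} $\widetilde\Ss$ is the double cover $w^2=\det Q$ of $\Ss$ if $r>0$, and $\Ss$ itself if $r=0$.
\end{definition}

By adjunction and the condition on the product of the coordinates, $\det Q$ is a section of $\omega_\Ss^{-2}$. We take $w$ to be a section of $\omega_\Ss^{-1}$, so that $\widetilde\Ss$ has trivial dualizing sheaf. When $\Ss$ or $\widetilde\Ss$ is disconnected, we work with one component.

\begin{remark}
A nonempty general Clifford mirror of \cite{BL16, Li16}, with central fan and general coefficients, is of this form. The charges are the coefficients of the decomposition of $\deg^\vee$. By Bertini's theorem, critical points occur only on torus orbits whose cones meet the interior of $K^\vee$. By centrality, such cones contain all the $s_i$ and $t_j$, so these orbits lie in $V_0$.
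\end{remark}

\begin{proposition}\label{prop: center}
The center $\widetilde\Ss$ is a toric complete intersection. If its coarse space is a smooth variety with numerically trivial canonical class, then $\widetilde\Ss$ is smooth and has no orbifold points.
\end{proposition}

\begin{proof}
For the first claim only normality needs proof, and it suffices to show that the discriminant is reduced. Let $z$ be a general point of one of its components $D\subset Y$. The rank of $Q$ is constant on $D$ near $z$, so the derivatives of $Q$ along $D$ vanish on $\ker Q_z$. If the normal derivative had a nonzero isotropic vector in $\ker Q_z$, then $W$ would have a critical point outside $V_0$. So $\ker Q_z$ is a line on which the normal derivative is nonzero, and $\det Q$ has a simple zero along $D$.

For the second claim, both canonical classes are numerically trivial. By the Hurwitz formula, the stabilizers do not jump along any divisor. By purity of the branch locus, the local charts of $\widetilde\Ss$ are then \'etale over the coarse space.
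\end{proof}

\section{Classification in Picard number one}\label{sec: classification}

\subsection{Cox rings of toric complete intersections}

We need two known results. A line bundle on a stack is called ample if a positive power descends to an ample bundle on the coarse space.

\begin{theorem}[\cite{SGA2} Expos\'e XIII, Th\'eor\`eme 2.1]\label{thm: connected}
Let $g_1,\ldots,g_c$ lie in the maximal ideal of $\Cc[[y_1,\ldots,y_e]]$. Their zero locus cannot be disconnected by removing a closed subset of dimension at most $e-c-2$.
\end{theorem}

\begin{theorem}[\cite{MO} Theorem 2.1]\label{thm: Kodaira}
Let $\Xx$ be a smooth proper Deligne-Mumford stack with projective coarse space, and let $L$ be ample. Then $H^i(\Xx,L^{-1})=0$ for $i<\dim\Xx$.
\end{theorem}

Fix a toric complete intersection $\Xx=[Y/G]$, and put
\[
\Lambda=\Lambda(\Xx),\qquad R=\bigoplus_{L\in\Lambda}H^0(\Xx,L).
\]
Let $\deg:\Lambda\to\Qq$ be the degree with respect to a polarization of the coarse space. The first step removes the characters of $G$ which become trivial on $\Xx$. It also fixes the ring structure on $R$.

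\begin{proposition}\label{prop: slice}
Let $G_0\subset G$ be the subgroup with character group $\Lambda$. There is a diagonal representation $\Af^e$ of $G_0$, with coordinates $y_1,\ldots,y_e$ of positive degree, and an invariant, locally closed, regularly embedded subvariety $Y_0\subset\Af^e$ with the following properties.
\begin{enumerate}
\item $Y_0$ is normal and irreducible, $\Xx\cong[Y_0/G_0]$, and $R=H^0(Y_0,\Oo)$.
\item Every nonconstant homogeneous element of $R$ has positive degree.
\item The conormal bundle $\Nn$ of $Y_0$ in $\Af^e$ is a direct summand of an iterated extension of copies of $\Oo_{Y_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a point $p\in Y$. Every character $\alpha$ of $G/G_0$ gives the trivial bundle on $\Xx$, so there is a unit $u_\alpha$ of weight $\alpha$ on $Y$. Invariant functions on $Y$ are constant. Hence $u_\alpha$ is unique once we require $u_\alpha(p)=1$, and then $u_\alpha u_\beta=u_{\alpha\beta}$. These units define an equivariant morphism $u:Y\to G/G_0$. Put $Y_0=u^{-1}(1)$, so that
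\[
Y\cong G\times^{G_0}Y_0 .
\]
It follows that $Y_0$ is normal, that $\Xx\cong[Y_0/G_0]$, and that $R=H^0(Y_0,\Oo)$. Since $u$ is flat, $Y_0$ is regularly embedded in $Y$ with trivial conormal bundle.

As $\Lambda$ injects into $\Pic(\Xx)$, every homogeneous unit on $Y_0$ is constant. The locally constant functions on $Y_0$ are spanned by homogeneous ones, and the nonzero ones among these are units because $\Xx$ is connected. So $Y_0$ is connected, hence irreducible. A nonconstant homogeneous function vanishes on a nonempty divisor, so it has positive degree. This proves (1) and (2).

Let $y_1,\ldots,y_e$ be the coordinates of $\Af^N$ which are not constant on $Y_0$. Then $Y_0$ lies in an affine subspace $\Af^e\subset\Af^N$ with these coordinates. It is regularly embedded there, being a local complete intersection. Its conormal bundle $\Nn'$ in $\Af^N$ is an iterated extension of copies of $\Oo_{Y_0}$. The projection $\Af^N\to\Af^e$ and the inclusion induce maps $\Nn\to\Nn'\to\Nn$ whose composite is the identity. This proves (3).
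\end{proof}

Choose an invariant open subset of $\Af^e$ in which $Y_0$ is closed, and let $\Ii$ be the ideal sheaf of $Y_0$ there.

\begin{proposition}\label{prop: formal}
Suppose that $H^1(\Xx,L)=0$ for all $L\in\Lambda$. Then the restriction map $\Cc[y_1,\ldots,y_e]\to H^0(\Oo/\Ii^j)$ is surjective for every $j\geq1$.
\end{proposition}

\begin{proof}
The assumption says that $H^1(Y_0,\Oo)=0$. So iterated extensions of $\Oo_{Y_0}$ are trivial bundles, and $\Nn$ is a direct summand of a trivial bundle. The same is then true of $\Ii^j/\Ii^{j+1}={\rm Sym}^j\Nn$, which therefore has no $H^1$. Hence the maps between the $\Lambda$-graded rings $R_{(j)}=H^0(\Oo/\Ii^j)$ are surjective. Any homogeneous element of one of them lifts to an element
\[
\varphi=(\varphi_j)\in\varprojlim R_{(j)}
\]
whose components all have the same weight. We show that $\varphi$ is a polynomial.

The map ${\rm Sym}^j\Nn\to{\rm Sym}^j\Omega_{\Af^e}|_{Y_0}$ is injective at the generic point, hence injective. The sections of its target are sums of terms $a\,dy_{i_1}\cdots dy_{i_j}$ with $a\in R$, and have nonnegative degrees. By induction, $R_{(j)}$ vanishes in negative degrees.

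The derivation $\partial/\partial y_i$ maps $\Ii^{j+1}$ into $\Ii^j$. So it acts on $\varprojlim R_{(j)}$, where it lowers degrees by $\deg y_i>0$. Consequently all derivatives of $\varphi$ of sufficiently high order vanish. The Taylor series of $\varphi$ at the point $p\in Y_0$ is thus a polynomial $P$.

The difference $\psi=\varphi-P$ has zero Taylor series at $p$. By Krull's intersection theorem, each $\psi_j$ vanishes near $p$. If $\psi_j=0$, then $\psi_{j+1}$ is a section of the vector bundle ${\rm Sym}^j\Nn$ on the integral scheme $Y_0$, so it vanishes too. Starting from $j=0$, we get $\varphi=P$.
\end{proof}

\begin{theorem}\label{thm: Cox}
Let $\Xx$ be a toric complete intersection with $H^1(\Xx,L)=0$ for all $L\in\Lambda(\Xx)$. Then
\[
R=\Cc[y_1,\ldots,y_e]/(g_1,\ldots,g_c)
\]
for a regular sequence of homogeneous polynomials $g_1,\ldots,g_c$. Moreover, $Y_0$ is open in $\Spec R$, with complement of codimension at least two.
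\end{theorem}

\begin{proof}
Let $I$ be the ideal of the closure of $Y_0$ in $\Af^e$. Proposition \ref{prop: formal} with $j=1$ gives $R=\Cc[y]/I$. So $Y_0$ is open in the normal affine variety $\Spec R$, and has the same regular functions. If the complement contained a divisor, there would be a function with poles only along that divisor. Hence the complement has codimension at least two.

The same proposition with $j=2$ shows that $I\to H^0(Y_0,\Nn)$ is surjective. Since $\Nn$ is a direct summand of a trivial bundle, it is globally generated, and $H^0(Y_0,\Nn)$ is a finitely generated projective $R$-module. By Proposition \ref{prop: slice}(2) and the graded Nakayama lemma, this module has a homogeneous basis. Lift the basis to homogeneous elements
\[
g_1,\ldots,g_c\in I,\qquad c=\rk\Nn=e-\dim R.
\]

Let $Z\subset\Af^e$ be their zero scheme. The $g_j$ generate $\Ii/\Ii^2$, so $Z$ coincides with $\Spec R$ near $Y_0$. Thus $\Spec R$ is an irreducible component of $Z$, and it meets the other components in dimension at most $e-c-2$. Every component has dimension at least $e-c$, and contains the origin because the $y_i$ have positive degrees. By Theorem \ref{thm: connected}, there are no other components. Therefore the $g_j$ form a regular sequence and $Z$ is Cohen-Macaulay. Being generically reduced, $Z$ is reduced, and $I=(g_1,\ldots,g_c)$.
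\end{proof}

\subsection{Proof of the main theorem}

We first check the hypothesis of Theorem \ref{thm: Cox}. Note that $\rk\Lambda\geq1$ by Proposition \ref{prop: slice}. For a Fano or Calabi-Yau stack $H^1(\Oo)=0$, so Picard number one implies $\rk\Lambda=1$.

\begin{proposition}\label{prop: vanishing}
Let $\Xx$ be a smooth toric complete intersection of dimension at least two with $\rk\Lambda=1$. Then every $L\in\Lambda$ of positive degree is ample. If $\Xx$ is Fano or Calabi-Yau, then $H^1(\Xx,L)=0$ for all $L\in\Lambda$.
\end{proposition}

\begin{proof}
Write $G_0=\Cc^*\times A$ with $A$ finite, so that the $y_i$ have positive weights $w_i$ for $\Cc^*$. The origin has infinite stabilizer and is not in $Y_0$. So the coarse space of $\Xx$ embeds in $\Pp(w_1,\ldots,w_e)/A$, which gives the first claim.

If $\deg L<0$, the vanishing is Theorem \ref{thm: Kodaira}. If $\deg L=0$, then $L$ is torsion. So for $\deg L\geq0$ the bundle $L\otimes\omega_\Xx^{-1}$ is ample, except when $\Xx$ is Calabi-Yau and $L$ is torsion. In the ample case, apply Serre duality and Theorem \ref{thm: Kodaira}. In the remaining case, $H^1(\Xx,L)$ is a summand of $H^1(\Oo)$ of a finite \'etale cover of $\Xx$. This vanishes because $\pi_1(\Xx)$ is finite.
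\end{proof}

The following count is well known, cf. \cite{DM}. We include it because we need it without a smoothness assumption. Write $\Phi_\delta$ for the cyclotomic polynomials and $[a]=1+x+\cdots+x^{a-1}$.

\begin{proposition}\label{prop: numerics}
Let $Z\subset\Af^e$ be a complete intersection of dimension $n+1$, with positive weights $w_i$ and degrees $d_j$ such that $\sum d_j=\sum w_i$. Suppose that $\Cc^*$ acts freely on $Z-\{0\}$. Then
\[
h(x)=\prod_j[d_j]\Big/\prod_i[w_i]
\]
is a product of polynomials $\Phi_\delta$ with $\delta>1$, of total degree $n+1$. The variety $X'=(Z-\{0\})/\Cc^*$ has degree $\Oo(1)^n=h(1)$. If $n=3$, then $X'$ deforms to a member of one of the following families.
\[
\begin{array}{llr|llr}
h&\text{family}&h(1)&h&\text{family}&h(1)\\ \hline
\Phi_5&X_5\subset\Pp^4&5&\Phi_3^2&X_{3,3}\subset\Pp^5&9\\
\Phi_8&X_8\subset\Pp(1^4,4)&2&\Phi_3\Phi_4&X_{3,4}\subset\Pp(1^5,2)&6\\
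\Phi_{10}&X_{10}\subset\Pp(1^3,2,5)&1&\Phi_3\Phi_6&X_6\subset\Pp(1^4,2)&3\\
\Phi_2^4&X_{2,2,2,2}\subset\Pp^7&16&\Phi_4^2&X_{4,4}\subset\Pp(1^4,2^2)&4\\
\Phi_2^2\Phi_3&X_{2,2,3}\subset\Pp^6&12&\Phi_4\Phi_6&X_{4,6}\subset\Pp(1^3,2^2,3)&2\\
\Phi_2^2\Phi_4&X_{2,4}\subset\Pp^5&8&\Phi_6^2&X_{6,6}\subset\Pp(1^2,2^2,3^2)&1\\
\Phi_2^2\Phi_6&X_{2,6}\subset\Pp(1^5,3)&4&&&
\end{array}
\]
\end{proposition}

\begin{proof}
For $\delta>1$, the subspace fixed by $\mu_\delta$ has dimension $\#\{i:\delta\mid w_i\}$, and meets $Z$ only at the origin. The equations of degree not divisible by $\delta$ vanish on it. Hence $\#\{j:\delta\mid d_j\}\geq\#\{i:\delta\mid w_i\}$, so $h$ is a product of cyclotomic polynomials. Its degree is $\sum(d_j-1)-\sum(w_i-1)=n+1$, and $h(1)=\prod d_j/\prod w_i$ is the degree of $X'$.

The hypotheses are open conditions on the equations. If $d_j=w_i$, we may deform the $j$-th equation so that it contains $y_i$, and then eliminate $y_i$. So we may assume that no degree equals a weight. In that case $h$ determines the weights and the degrees, by M\"obius inversion.

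There are fourteen possible $h$ of degree four: those in the table, and $\Phi_{12}$. The last gives weights $(1,1,1,1,4,6)$ and degrees $(2,12)$. The quadric then vanishes on the plane of the last two coordinates. So $Z$ contains a nonzero point of this plane, which is fixed by $\mu_2$. This is a contradiction.
\end{proof}

These results combine to give the classification.

\begin{theorem}\label{thm: main}
Let $\Xx$ be a smooth toric complete intersection of dimension $n\geq2$ which is Calabi-Yau or Fano. Suppose that $\Xx$ has Picard number one, or more generally that $\rk\Lambda(\Xx)=1$.
\begin{enumerate}
\item There is an isomorphism $\Xx\cong[(Z-\{0\})/(\Cc^*\times A)]$. Here $A$ is a finite abelian group, $\Cc^*\times A$ acts diagonally on $\Af^e$ with positive weights for $\Cc^*$, and $Z\subset\Af^e$ is cut out by a regular sequence of semi-invariant polynomials.
\item If $\Xx$ has no orbifold points, then its coarse space $X$ is the quotient of a smooth, simply connected weighted complete intersection $X'$ by a finite abelian group acting freely and diagonally.
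\item If in addition $X$ is a Calabi-Yau threefold, then $X'$ is deformation equivalent to a smooth member of one of the thirteen families in Proposition \ref{prop: numerics}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop: vanishing} and Theorem \ref{thm: Cox}, $Z=\Spec R$ is a complete intersection, and $Y_0$ is an invariant open subset of $Z-\{0\}$. The quotient $Y_0/G_0$ is proper, and is open in the irreducible projective variety $(Z-\{0\})/G_0$. Hence $Y_0=Z-\{0\}$, which proves (1).

For (2), divide $G_0$ by the common stabilizer, which acts trivially on $\Af^e$. The quotient is again of the form $\Cc^*\times A$, and acts freely on the smooth variety $Y_0$. Put $X'=Y_0/\Cc^*$, so that $X=X'/A$. The link of an isolated complete intersection singularity of dimension at least three is simply connected \cite{Ham}. So $Y_0$ and $X'$ are simply connected.

For (3), adjunction gives $\sum d_j=\sum w_i$, and Proposition \ref{prop: numerics} applies. The deformations used there can be taken to be smooth, because smoothness is an open condition.
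\end{proof}

The same argument treats the noncommutative phases. If the discriminant is empty, then $\omega_\Ss$ is torsion, and Theorem \ref{thm: main} applies to $\Ss$ when $\pi_1(\Ss)$ is finite. The other case is as follows.

\begin{theorem}\label{thm: Clifford}
Let $(\Ss,\Bb_0)$ be the Clifford mirror of a geometric phase of dimension $n\geq2$. Suppose that $\rk\Lambda(\Ss)=1$ and that the discriminant is nonempty.
\begin{enumerate}
\item $\Ss$ is Fano and has the form in Theorem \ref{thm: main}(1). If its weights and degrees are $w_i$ and $d_j$, then $\Bb_0$ is the even Clifford algebra of a symmetric matrix of semi-invariant polynomials in $y_1,\ldots,y_e$, whose determinant has degree $2(\sum w_i-\sum d_j)$.
\item If $n=3$ and the center has no orbifold points, then its coarse space is a free abelian quotient of a possibly singular weighted complete intersection, which deforms to a member of one of the thirteen families.
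\end{enumerate}
\end{theorem}

\begin{proof}
By adjunction $\omega_\Ss\in\Lambda(\Ss)$. The nonzero section $\det Q$ of $\omega_\Ss^{-2}$ has a zero, so $\omega_\Ss^{-1}$ has positive degree. By Proposition \ref{prop: vanishing}, $\Ss$ is Fano, and Theorem \ref{thm: main}(1) applies. Under $\Ss\cong[Y_0/G_0]$, the algebra $\Bb_0$ is the even Clifford algebra of $Q|_{Y_0}$. The entries of this form are homogeneous elements of $R$, hence polynomials in the $y_i$. The degree of the determinant is given by adjunction. This proves (1).

The center is obtained by adding a variable $w$ of weight $\sum w_i-\sum d_j>0$ and the equation $w^2=\det Q$. This is a weighted complete intersection whose degrees and weights have the same sum. After dividing by the common stabilizer, we apply Proposition \ref{prop: numerics}.
\end{proof}

\begin{remark}
The theorem shows that a presentation of high codimension produces nothing new in Picard number one. In every dimension $n$, the Calabi-Yau manifolds $X'$ of Theorem \ref{thm: main} have at most as many deformation types as there are products of cyclotomic polynomials of degree $n+1$.
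\end{remark}

\section{Examples}\label{sec: examples}

Let $X$ be a smooth projective threefold of Picard number one with trivial canonical bundle and $H^1(X,\Oo)=0$, and let $D$ be the ample generator of its N\'eron-Severi group modulo torsion. The fundamental group of $X$ is finite \cite{OS}. Suppose that $X$ is a toric complete intersection, or the coarse space of the center of a geometric phase. By Proposition \ref{prop: center}, Theorem \ref{thm: main}(3) applies in both cases. The bundle $\Oo(1)$ on $X'$ descends to $X$, so $D^3$ divides $h(1)$. Therefore
\begin{equation}\label{eq: degrees}
D^3\in\{1,2,3,4,5,6,8,9,12,16\}.
\end{equation}

The Grassmannian and Pfaffian threefolds have degrees $42$ and $14$ \cite{Rod, BC}. The Reye congruence and the double quintic symmetroid have degrees $35$ and $10$ \cite{HT}. The intersections of two Grassmannians in $\Pp^9$ have degree $25$ \cite{OR, BCP}. None of these numbers appears in \eqref{eq: degrees}, and we obtain the following statement. It confirms the expectation in \cite{BL16} Remark 1.1.

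\begin{corollary}
None of these threefolds is a toric complete intersection, or the coarse space of the center of a geometric phase of an abelian model.
\end{corollary}

The intersection of four quadrics and its Clifford double mirror \cite{Kuz08, CDHPS} illustrate both theorems. The first is $X_{2,2,2,2}$. The second is given by a symmetric $8\times8$ matrix of linear forms on $\Pp^3$, and its center is a nodal member of the family $X_8$.

\medskip

For Fano manifolds the finite group in Theorem \ref{thm: main}(2) is trivial, since they are simply connected. Hence, among Fano threefolds of Picard number one, the del Pezzo threefold of degree five and the threefolds of index one and genus at least six are not toric complete intersections. For K3 surfaces, the possible polynomials $h$ are $\Phi_2\Phi_6$, $\Phi_2\Phi_4$, $\Phi_2\Phi_3$ and $\Phi_2^3$. So a K3 surface of Picard number one is a toric complete intersection exactly when its degree is $2$, $4$, $6$ or $8$.

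\medskip

Definition \ref{def: tci} is inherited by fibers, and this gives a restriction in every Picard number.

\begin{corollary}\label{cor: fibration}
Let $X$ be a smooth variety which is a toric complete intersection, and let $F$ be a general fiber of a morphism from $X$ with connected fibers. Suppose that $F$ is Calabi-Yau or Fano of dimension at least two, and that the image of $\Pic(X)\to\Pic(F)$ has rank one. Then $F$ is a free abelian quotient of a weighted complete intersection. If $F$ is a K3 surface, the generator of this image has degree at most $8$.
\end{corollary}

\begin{proof}
The preimage of $F$ in $Y$ is smooth and has trivial conormal bundle in $Y$. So $F$ is a toric complete intersection with $\rk\Lambda(F)=1$. Apply Theorem \ref{thm: main} and Proposition \ref{prop: numerics}.
\end{proof}

\begin{remark}
The vanishing of $H^1$ cannot be dropped from Theorem \ref{thm: Cox}. A general intersection of divisors of bidegrees $(1,1)$, $(1,1)$ and $(2,2)$ in $\Pp^3\times\Pp^3$ has an irrational movable cone \cite{Ogu}, so its Cox ring is not even finitely generated. A classification in Picard number two will therefore need a further idea.
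\end{remark}

\begin{thebibliography}{CDH{+}10}

\bibitem[AAG{+}16]{AAGGL}
L.~Anderson, F.~Apruzzi, X.~Gao, J.~Gray, and S.-J. Lee.
A new construction of Calabi-Yau manifolds: generalized CICYs.
{\em Nuclear Phys. B}, 906, 2016.

\bibitem[BB96]{BB96}
V.~Batyrev and L.~Borisov.
Mirror duality and string-theoretic Hodge numbers.
{\em Invent. Math.}, 126, 1996.

\bibitem[BC09]{BC}
L.~Borisov and A.~C\u{a}ld\u{a}raru.
The Pfaffian-Grassmannian derived equivalence.
{\em J. Algebraic Geom.}, 18, 2009.

\bibitem[BCP20]{BCP}
L.~Borisov, A.~C\u{a}ld\u{a}raru, and A.~Perry.
Intersections of two Grassmannians in $\Pp^9$.
{\em J. Reine Angew. Math.}, 760, 2020.

\bibitem[BL15]{BL15}
L.~Borisov and Z.~Li.
On complete intersections with trivial canonical class.
{\em Adv. Math.}, 268, 2015.

\bibitem[BL16]{BL16}
L.~Borisov and Z.~Li.
On Clifford double mirrors of toric complete intersections.
arXiv:1601.00809.

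\bibitem[CDH{+}10]{CDHPS}
A.~C\u{a}ld\u{a}raru, J.~Distler, S.~Hellerman, T.~Pantev, and E.~Sharpe.
Non-birational twisted derived equivalences in abelian GLSMs.
{\em Comm. Math. Phys.}, 294, 2010.

\bibitem[Cla16]{Cla}
P.~Clarke.
Birationality and Landau-Ginzburg models.
arXiv:1608.07917.

\bibitem[DM06]{DM}
C.~Doran and J.~Morgan.
Mirror symmetry and integral variations of Hodge structure underlying one-parameter families of Calabi-Yau threefolds.
In {\em Mirror symmetry V}, Amer. Math. Soc., 2006.

\bibitem[Fal81]{Fal}
G.~Faltings.
Ein Kriterium f\"ur vollst\"andige Durchschnitte.
{\em Invent. Math.}, 62, 1981.

\bibitem[FK14]{FK}
D.~Favero and T.~Kelly.
Proof of a conjecture of Batyrev and Nill.
arXiv:1412.1354.

\bibitem[Gro68]{SGA2}
A.~Grothendieck.
{\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}.
North-Holland, 1968.

\bibitem[Ham71]{Ham}
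H.~Hamm.
Lokale topologische Eigenschaften komplexer R\"aume.
{\em Math. Ann.}, 191, 1971.

\bibitem[HM68]{HM}
H.~Hironaka and H.~Matsumura.
Formal functions and formal embeddings.
{\em J. Math. Soc. Japan}, 20, 1968.

\bibitem[HT14]{HT}
S.~Hosono and H.~Takagi.
Mirror symmetry and projective geometry of Reye congruences I.
{\em J. Algebraic Geom.}, 23, 2014.

\bibitem[KKRS05]{KKRS}
A.~Klemm, M.~Kreuzer, E.~Riegler, and E.~Scheidegger.
Topological string amplitudes, complete intersection Calabi-Yau spaces and threshold corrections.
{\em J. High Energy Phys.}, 05:023, 2005.

\bibitem[Kuz08]{Kuz08}
A.~Kuznetsov.
Derived categories of quadric fibrations and intersections of quadrics.
{\em Adv. Math.}, 218, 2008.

\bibitem[Li13]{Li13}
Z.~Li.
On the birationality of complete intersections associated to nef-partitions.
arXiv:1310.2310.

\bibitem[Li16]{Li16}
Z.~Li.
On derived equivalence of general Clifford double mirrors.
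arXiv:1605.04530.

\bibitem[MO05]{MO}
K.~Matsuki and M.~Olsson.
Kawamata-Viehweg vanishing as Kodaira vanishing for stacks.
{\em Math. Res. Lett.}, 12, 2005.

\bibitem[Ogu14]{Ogu}
K.~Oguiso.
Automorphism groups of Calabi-Yau manifolds of Picard number 2.
{\em J. Algebraic Geom.}, 23, 2014.

\bibitem[OR18]{OR}
J.~C. Ottem and J.~V. Rennemo.
A counterexample to the birational Torelli problem for Calabi-Yau threefolds.
{\em J. Lond. Math. Soc.}, 97, 2018.

\bibitem[OS01]{OS}
K.~Oguiso and J.~Sakurai.
Calabi-Yau threefolds of quotient type.
{\em Asian J. Math.}, 5, 2001.

\bibitem[R{\o}d00]{Rod}
E.~R{\o}dland.
The Pfaffian Calabi-Yau, its mirror, and their link to the Grassmannian $G(2,7)$.
{\em Compositio Math.}, 122, 2000.

\bibitem[Sai71]{Sai}
K.~Saito.
Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen.
{\em Invent. Math.}, 14, 1971.

\end{thebibliography}

\end{document}
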